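\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\bn}{\mathbf n}
\begin{document}

\title{Modular Bootstrap, Odd Spins, and the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consistency at the elliptic point $\tau=e^{2\pi i/3}$ has been argued to force an odd-spin primary at the BTZ threshold of a large-$c$ CFT. We study what modular invariance and positivity imply for a primary of prescribed spin. Without information on the light spectrum, they give no bound on the lightest spinning primary. If there are $e^{o(c)}$ light primaries, we prove that every fixed spin, odd or even, occurs below $[1+(\frac4\pi\ln\varphi)^2]\frac c{12}+o(c)\simeq c/8.7247$, where $\varphi$ is the golden ratio. The constant is optimal: we construct sparse, positive, modular invariant spectral measures whose spin-one gap approaches it.
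\end{abstract}
\maketitle

\section{Introduction}

Through holography, the existence of pure quantum gravity in $AdS_3$ becomes a question about two-dimensional conformal field theories (CFTs) of large central charge $c$. Boundary gravitons fill the vacuum module. BTZ black holes can account for the Virasoro primaries with $h,\bar h\ge (c-1)/24$, starting at $\Delta_{\rm BTZ}=(c-1)/12$. Modular invariance requires heavy primaries, and one would like to know how soon they must appear and with which spins.

For the lightest primary of unspecified spin, Hellerman proved $\Delta<c/6+0.474$ \cite{Hel}. The slope was lowered analytically to $c/8.503$ \cite{HMR}, and numerical extrapolation gives $c/9.08$ \cite{AHT}. The related sphere-packing linear program has recently been solved asymptotically \cite{OAI}. The spinless Virasoro problem at large $c$ is the subject of \cite{Cla}, which we have not been able to consult. We make no claim about that problem.

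Much less is known when the spin is prescribed. Sparseness of the light spectrum gives the Cardy entropy for $\Delta>c/6$ \cite{HKS,DPQ}, and fixed-spin Cardy formulas hold at asymptotically large energy or spin \cite{MP}. Gliozzi \cite{Gli}, building on Qualls \cite{Qua}, studied the sum rules at $\tau=e^{2\pi i/3}$, which weigh a primary of spin $j$ by $(-1)^j$. Under a truncation hypothesis on these sums, he concluded that an odd-spin primary lies below $\Delta_{\rm BTZ}+0.092$. This cannot hold for all modular invariant spectra. Chang, Liu and Ma \cite{CLM} have constructed discrete ones, with integer multiplicities, whose gap exceeds $\Delta_{\rm BTZ}$ by a small multiple of $c$. It remained open whether the odd-spin gap is bounded at all.

In this paper we replace Gliozzi's bound by a theorem. If the light spectrum is sparse, every fixed spin contains a primary with
\begin{equation}\label{main}
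\Delta<\kappa_*\frac c{12}+o(c)=\frac{c}{8.7247\ldots}+o(c),\qquad
\kappa_*=1+a_*^2,\qquad a_*=\frac4\pi\ln\frac{1+\sqrt5}{2}
\end{equation}
(Theorem 1). We know of no earlier valid bound of this kind below $c/6$. For sparse spectra, \eqref{main} is stronger than the bound of \cite{HMR} and also fixes the spin.

We then show that neither the hypothesis nor the constant can be dispensed with. Without sparseness, all spinning primaries can be arbitrarily heavy (Theorem 2). With it, the spin-one gap can approach \eqref{main} (Theorem 3). In particular, the estimate $c/9.08$ does not hold spin by spin. These two constructions give positive spectral measures, the class to which linear bootstrap arguments apply. They are not claimed to be CFTs.

\section{Constraints from modular invariance}

We treat $\tau\in H_+$ and $\bar\tau\in H_-$ as independent and denote complex conjugation by a star. Put $x=(\tau+\bar\tau)/2$ and $y=(\tau-\bar\tau)/2i$. The function $\Theta=\sqrt y\,\eta(\tau)\eta(-\bar\tau)$ is modular invariant. Write
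\[
b^2=\frac{c-1}{12},\qquad h=\frac{b^2+p^2}2,\qquad \bar h=\frac{b^2+\bar p^2}2,\qquad
j=\frac{p^2-\bar p^2}2,\qquad E=\Delta-b^2,
\]
with each momentum in $[0,\infty)$ or $i[0,b]$. The character expansion of the partition function reads
\begin{equation}\label{Z}
\Theta Z=\sqrt y\int e^{i\pi\tau p^2-i\pi\bar\tau\bar p^2}d\mu_{\rm tot},\qquad
\mu_{\rm tot}=(\delta_{ib}-\delta_{ib'})^{\otimes2}+\mu,\qquad b'^2=b^2-2 .
\end{equation}
A \emph{spectrum} is a positive measure $\mu$ on $h,\bar h>0$, $j\in\mathbb Z$, for which \eqref{Z} converges and is modular invariant. Every compact unitary CFT with $c>1$ and no extra currents provides one.

Call a primary \emph{light} if $\min(h,\bar h)<(c-1)/24$ or $E\le\ln^2c$, and \emph{heavy} otherwise. Define
\[
\cN=1+\int_{\rm light}e^{-2\pi b\re(p+\bar p)}\,d\mu .
\]
This is at most one plus the number of light primaries. The weight allows infinite towers of low twist.

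\medskip\noindent\textbf{Theorem 1.} \emph{For each $\kappa>\kappa_*$ there is $\varepsilon_0>0$ such that, for all large $c$, every spectrum with $\cN\le e^{\varepsilon_0c}$ has a primary of spin $j$ with $\Delta<\kappa b^2$ for every integer $|j|\le\varepsilon_0c$.}\medskip

With $\hat f(p)=\int f(p')e^{2\pi ipp'}dp'$, invariance under $S$ says that
\begin{equation}\label{cross}
\mu_{\rm tot}(f\otimes g)=\mu_{\rm tot}(\hat f\otimes\hat g)
\end{equation}
for Gaussians. This extends to all even $f,g$ which, together with their transforms, decay as $e^{-2\pi b_1|p|}$ for some $b_1>b$. Indeed, $S$ at imaginary $\tau,\bar\tau$ bounds the growth of $\mu$ by Cardy's, so $e^{-2\pi b_2\re(p+\bar p)}$ is integrable for every $b_2>b$. Euclidean evolution with the harmonic oscillator commutes with the Fourier transform. It makes the Hermite coefficients of $f$ decay geometrically, and so turns $f$ into a contour integral of Gaussians around $\tau=i$. Mehler's formula gives dominated convergence as the evolution time tends to zero.

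We use two standard results on holomorphic functions.
\begin{itemize}
\item H\"ormander's estimate \cite{Hor}. On a Stein K\"ahler manifold, suppose that $i\partial\bar\partial W+{\rm Ric}$ dominates a positive multiple of the metric. Then each $\bar\partial$-closed $(0,1)$-form $g$ with finite weighted norm equals $\bar\partial f$, with $\int|f|^2e^{-W}\le C\int|g|^2e^{-W}$. The constant depends only on that multiple.
\item The Ohsawa--Takegoshi theorem \cite{OT}. For subharmonic $W$ on the unit disc there is a holomorphic $f$ with $f(0)=1$ and $\int|f|^2e^{-W}\le Ce^{-W(0)}$, where $C$ is universal.
\end{itemize}

\medskip\noindent\emph{A potential in the strip.}
Our use of potential theory is in the spirit of \cite{OAI}. We claim no priority for the following one-variable function, which may well appear in \cite{Cla}. For $z=a+it$ with $0<t<1$, let $v=\re V$, where
\[
V'(z)=-\frac2\pi\arcsin\sinh\frac{\pi z}2 .
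\]
Extend $v$ evenly in $t$, and normalize it so that $v(a)=-|a|$ when $\sinh(\pi|a|/2)\ge1$. For $\sinh(\pi a/2)>1$ we have
\begin{equation}\label{kink}
v(a+it)=-a+|t|\,\xi(a)+O(t^2),\qquad \cosh\frac{\pi\xi}2=\sinh\frac{\pi a}2,\quad \xi>0 .
\end{equation}
Elsewhere in $\re z\ge0$ it is harmonic away from the edge point, so $v$ is subharmonic on the strip $|t|<1$.

The formula for $V'$ shows that $v$ is even and strictly decreasing in $|a|$, that $|\nabla v|\le C(1+|z|)$, and that $\partial_av\to-(1-|t|)$ as $a\to\infty$. On the real line $\min(|a|,1)\le|v'(a)|\le1$, and hence $v(a)\le-|a|$. Moreover,
\begin{equation}\label{leg}
\min_{0\le t\le1}\,[v(it)-t|a|]=v(a).
\end{equation}
To see this, note that $\frac d{dt}v(it)=\frac2\pi\operatorname{arsinh}\sin\frac{\pi t}2$ is the inverse function of $-v'$. The two sides of \eqref{leg} therefore have the same derivative, and they agree at $a=0$. Taking $a$ large gives $v\le v(i)=0$.

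Fix a small $\epsilon>0$ and set $B=b/(1-3\epsilon)$ and $N=2\pi B^2$. We regard test functions as functions of $z=p/B$, so the Fourier kernel is $e^{iNzz'}$. The sign $\lesssim$ allows a power of $N$ and an $\epsilon$-dependent constant. For even holomorphic $f$, shifting the contour to height $(1-\epsilon)t$ and using \eqref{leg} gives
\begin{equation}\label{FT}
\int|f(a+it)|\,da\lesssim Ae^{Nv(it)}\ \ (0\le t\le1-\epsilon)
\quad\Longrightarrow\quad |\hat f(a)|\lesssim Ae^{Nv((1-\epsilon)a)} .
\end{equation}
The hypothesis holds whenever $|f|\lesssim A(1+|z|)^2e^{Nv}$ on $|t|\le1-\epsilon$.

\medskip\noindent\emph{Control of the heavy primaries.}
Let $K$ be the Bergman kernel of the strip with weight $e^{-Nv}$, and put $w_0(z)=K(z,z^*)$. This function is even and holomorphic. The mean value inequality on discs of radius $\epsilon/[N(1+|z|)]$ gives $|w_0|\lesssim(1+|z|)^2e^{Nv}$ for $|t|\le1-\epsilon$. Mapping the strip to the disc, Ohsawa--Takegoshi gives $w_0(a)\ge C^{-1}e^{Nv(a)}$. Hence $w(z)=w_0((1-2\epsilon)z)$ satisfies
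\[
w(a)\ge C^{-1}e^{Nv((1-2\epsilon)a)},\qquad |\hat w(a)|\lesssim e^{Nv(a)} .
\]
The two exponents differ by at least a constant times $N\min(a^2,|a|)$. Since heavy primaries have $E>\ln^2c$, they satisfy $|\hat w\otimes\hat w|\le\frac12w\otimes w$ for large $c$. On all allowed momenta, both $|w|$ and $|\hat w|$ are $\lesssim e^{-2\pi b\re p}$. Applying \eqref{cross} to $w\otimes w$, we obtain
\begin{equation}\label{heavy}
\int_{\rm heavy}w\otimes w\,d\mu\lesssim\cN .
\end{equation}

\medskip\noindent\emph{A sum rule at fixed spin.}
Choose $a_0>a_*$ with $1+a_0^2<\kappa$. By \eqref{kink},
\[
\xi(a_0)>\frac{a_0}2\iff 2\sinh\frac{\pi a_0}4>1\iff a_0>a_* .
\]
This is where the golden ratio enters. For $|\theta|\le\frac12$ consider
\[
G_\theta(z)=\exp N\big[-z-(z-a_0)^2+\tfrac i2\theta z^2\big].
\]
On a small disc $|z-a_0|\le r$, \eqref{kink} gives $N^{-1}\ln|G_\theta|-v\le-(a-a_0)^2-C^{-1}|t|$. Multiply $G_\theta$ by a nonnegative smooth cutoff supported in this disc and equal to one for $|z-a_0|\le r/2$. Add the image under $z\to-z$, and call the result $\phi_\theta$. On the real line $\phi_\theta=\phi_0\,e^{i\pi\theta p^2}$, with $\phi_0\ge0$.

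We have $|\bar\partial\phi_\theta|\le Ce^{-\delta N}e^{Nv}$, where $r$ and $\delta>0$ do not depend on $\epsilon$. H\"ormander's estimate with $W=2Nv+t^2$, followed by the Cauchy--Pompeiu formula on the small discs used above, gives an even holomorphic $g_\theta$ with
\[
|g_\theta-\phi_\theta|\lesssim e^{-\delta N}(1+|z|)e^{Nv}\qquad(|t|\le1-\epsilon).
\]
After decreasing $\delta$ we also have $v(a+it)\le v(it)-\delta$ on the support of $\phi_\theta$. So \eqref{FT} applies to $g_\theta$ with $A=e^{-\delta N}$.

It follows that on the real line both $g_\theta-\phi_\theta$ and $\hat g_\theta$ are $\lesssim e^{-\delta N}w$, while $|\phi_\theta|\lesssim w$. At $p=is$ with $0\le s\le b$, we have $|g_\theta|\lesssim e^{-\delta N}$, and up to an error of the same order $\hat g_\theta$ equals
\[
I_\theta(s)=\int\phi_0\,e^{i\pi\theta p^2}\cosh(2\pi sp)\,dp,\qquad |I_\theta(s)|\lesssim1 .
\]
Now apply \eqref{cross} to $g_\theta\otimes g_{-\theta}$. By \eqref{heavy}, all errors together are $\lesssim e^{-\delta N}\cN$. To that accuracy,
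\begin{equation}\label{sumrule}
\int\phi_0\otimes\phi_0\;e^{2\pi i\theta j}\,d\mu\simeq\int_{p=is,\ \bar p=i\bar s}I_\theta(s)I_{-\theta}(\bar s)\,d\mu_{\rm tot}.
\end{equation}
At $\theta=\frac12$ the left side is the difference between even and odd spins.

Integrating \eqref{sumrule} against $e^{-2\pi ij\theta}$ over $|\theta|\le\frac12$ projects onto one spin. On the right we may extend the integral to all real $\theta$. Indeed, for $|\theta|\ge\frac12$, integrate by parts once and push the contour slightly towards $\theta\im z>0$ where the cutoff equals one. This gives $|I_\theta|\lesssim e^{-\delta N}/|\theta|$, decreasing $\delta$ if necessary. Therefore, to the same accuracy,
\begin{equation}\label{fixed}
\int_{{\rm spin}\ j}\phi_0\otimes\phi_0\,d\mu\simeq\iint\phi_0\otimes\phi_0\;\delta\Big(\frac{p^2-\bar p^2}2-j\Big)\,\mathcal R\;dp\,d\bar p .
\end{equation}
Here $\mathcal R$ is the vacuum term $(\cosh2\pi bp-\cosh2\pi b'p)(\cosh2\pi b\bar p-\cosh2\pi b'\bar p)$ plus a positive superposition of the functions $\cosh2\pi sp\,\cosh2\pi\bar s\bar p$.

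For $|j|\le\epsilon N$, the region where $p/B$ and $\bar p/B$ are within $O(\epsilon)$ of $a_0$ contributes at least $e^{-C\epsilon N}$ to the right side of \eqref{fixed}, with $C$ independent of $\epsilon$. Choose $\epsilon$ with $C\epsilon<\delta/4$, and suppose $\cN\le e^{\delta N/2}$. The left side is then positive. So there is a primary of spin $j$ with $\Delta\le b^2+B^2(a_0+r)^2$, which is below $\kappa b^2$ for small $r$ and $\epsilon$. This proves Theorem 1.

\section{Solutions of the modular constraints}

We now build spectra by adding modular invariant functions of the form \eqref{Z} with signed measures, which we call \emph{invariants}. For real momenta put $u=p+\bar p\ge\sqrt{2|j|}$, so that $E=u^2/4+j^2/u^2$. Densities at fixed spin are taken with respect to $du/u=dE/(2p\bar p)$. We need three kinds of invariants.

The first is the constant $1$. It contains only scalars, with density $\sqrt2\,u$.

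The second comes from the compact boson $\mathcal Z_r$, whose momenta are $|n/r\pm kr/2|$ with $n,k\in\mathbb Z$. For $\beta$ supported in $[\sqrt2,U']$, the invariant $\cB[\beta]=\frac12\int\beta(r)\mathcal Z_r\,dr/r$ has density
\begin{equation}\label{boson}
\sum_{k|j,\ k>0}\Big[\beta\Big(\frac uk\Big)+\beta\Big(\frac{2|j|}{uk}\Big)\Big]\qquad(j\ne0).
\end{equation}
All arguments are at most $u$, and for $j=\pm1$ the density is just $\beta(u)$. The scalars have density $O(U'u\sup|\beta|)$, plus an atom of mass $\frac12\int\beta\,dr/r$ at $E=0$.

The third is the Poincar\'e series \cite{MWK} of a compactly supported seed measure $\sigma$. If $\sigma$ has zero total mass at each spin, the series converges absolutely and adds to $\sigma$ the density
\begin{equation}\label{poin}
4\sum_{s\ge1}\frac1s\int{\rm Kl}(j,j_0;s)\Big[\cos\frac{2\pi pp_0}s\cos\frac{2\pi\bar p\bar p_0}s-1\Big]d\sigma(p_0,\bar p_0).
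\end{equation}
The Kloosterman sums are real and satisfy $|{\rm Kl}|\le s$.

Take as seed the vacuum and one scalar with $p_0=\bar p_0=ib_0$, where $b/2<b_0<b$. Such a scalar is a known cure for the negativity of the vacuum series \cite{BOSW}. Cancel the total masses at spins $0,\pm1$ with smooth densities in $1.5<u<1.6$. We call the resulting invariant the \emph{base}. Its densities satisfy $\rho_0=O(e^{Cb}u^2)$ for $u\le1$, and
\begin{equation}\label{base}
\rho_j=4\mathcal R_0+O\big((1+b)^2u^2e^{\pi bu}\big),\qquad 4\mathcal R_0\ge e^{2\pi b_0u}\qquad(u\ge1).
\end{equation}
Here $\mathcal R_0$ is the vacuum term of \eqref{fixed} plus $\cosh2\pi b_0p\,\cosh2\pi b_0\bar p$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $c>1$ and every $\Delta_0$ there is a spectrum with no primary of nonzero spin below $\Delta_0$.}\medskip

We first clear a bounded region, using a soft version of the modular repair of \cite{CLM}. Take $U>2$ with $U^2/4>\Delta_0$, and let $\mathcal G=\{j\ne0,\ u<U\}$. Consider square-integrable seed densities $\sigma$ on the finitely many spins of $\mathcal G$, supported in $u\le U+1$ and of zero mass at each spin. The Poincar\'e series restricts to $\sigma+\mathcal K\sigma$ on $\mathcal G$, where the operator $\mathcal K$ defined by \eqref{poin} is compact. Restriction alone is onto $L^2(\mathcal G)$, so $\sigma\mapsto(\sigma+\mathcal K\sigma)|_{\mathcal G}$ has closed range.

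If $\alpha$ is orthogonal to this range, then $\alpha1_{\mathcal G}+\mathcal K^*\alpha$ is constant at each spin. Thus $\mathcal K^*\alpha$ is constant on $U<u<U+1$. Being analytic in $u$, it is constant throughout, and $\alpha=0$. We can therefore cancel the base exactly on $\mathcal G$.

Apart from $\sigma$ itself, the correction has density $O(u^2)$. By \eqref{base} the total is positive beyond some $U'$. Add $\cB[\beta]$ with $\beta\ge0$ supported in $[U,U']$ and exceeding the negative parts there. By \eqref{boson}, this makes all spinning densities nonnegative and leaves $\mathcal G$ empty. Adding a large constant does the same for the scalars. This proves Theorem 2.

That last step creates many scalars near the threshold. Avoiding them is the difficulty in our final result.

\medskip\noindent\textbf{Theorem 3.} \emph{For each $\kappa<\kappa_*$ and all large $c$ there is a spectrum with $\ln\cN=O(\sqrt c)$ and no primary of spin $\pm1$ with $\Delta<\kappa b^2$.}\medskip

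\noindent\emph{A plurisubharmonic weight.}
Write $\tau_1=\tau$, $\tau_2=\bar\tau^*$ and $\tau_\alpha=x_\alpha+iy_\alpha$. For $\bn=(s,d)\in\mathbb R^2$ put
\[
Q_\tau(\bn)=\frac{|s\tau+d|^2}{\im\tau},\qquad Q=Q_{\tau_1}+Q_{\tau_2},\qquad Q_0=Q(0,1)=\frac1{y_1}+\frac1{y_2}.
\]
The Cardy density has Laplace transform of order $e^{\pi b^2Q_0}$. A correction that is to stay below it must do so in every modular frame. The following lemma locates points where it can nevertheless be of full size. We abbreviate plurisubharmonic as psh.

\medskip\noindent\textbf{Lemma.} \emph{There is a modular invariant psh function $\Phi\le Q_0$ on $H_+\times H_-$ such that $\Phi=Q_0$ wherever}
\begin{equation}\label{contact}
\prod_{\alpha=1,2}\frac{\cosh[\pi(x_\alpha+l)/2y_\alpha]}{\sinh(\pi/2y_\alpha)}\ge1\qquad\text{\emph{for all }}l\in\mathbb Z .
\end{equation}

The construction uses volumes of ideal hyperbolic tetrahedra attached to Farey triangles, a device borrowed from hyperbolic geometry \cite{Gue}. Let $L$ be the Lobachevsky function, with $L(0)=0$ and $L'(\theta)=-\ln|2\sin\theta|$. For a Euclidean triangle $(0,1,z)$ with angles $\theta_i$, the volume is $D(z)=\sum_iL(\theta_i)$. It is nonnegative and vanishes when an angle does.

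A Farey triangle is a triple of integer vectors with $\bn_1+\bn_2+\bn_3=0$ and $\bn_2\wedge\bn_1=1$. For barycentric coordinates $t=(t_1,t_2,t_3)$ define
\begin{equation}\label{Xi}
\theta_i^\pm=\frac\pi2\,(1-t_i\pm\bn\wedge\bn_i),\qquad
\Xi(t,\bn,\tau)=Q_\tau(\bn)+\frac4{\pi^2}\sum_{i,\pm}L(\theta_i^\pm),\qquad
F=\sum_{\alpha=1,2}\max_{\bn}\Xi(t,\bn,\tau_\alpha).
\end{equation}
Each maximum is over the polygon $\sum_it_i[-\bn_i,\bn_i]$, on which the $\theta_i^\pm$ are the angles of two Euclidean triangles. At vertex $i$ we have $F=Q(\bn_i)$. For $t_3=0$ the two terms with $i=3$ cancel, so $F$ agrees on the common edge of adjacent Farey triangles.

Unless $t$ is a vertex, the maximizing $\bn$ is interior. On the boundary of the polygon one of the two triangles has exactly one vanishing angle. A step of length $\ell$ towards $\bn=0$ then gains order $\ell\ln(1/\ell)$ and loses only $O(\ell)$.

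Now lay the Farey triangles out in the half-plane $s>0$. Put the vertex $(0,1)$ at the origin, and put every primitive vector with $s\ge1$ at itself. By the Euclidean algorithm, the triangles tile the half-plane except for the rays $\{\lambda\bn:\lambda>1\}$ with $\bn$ primitive. On these rays set $F=Q$. We claim that $F$, evaluated at the point $\im X$ of the half-plane, is psh in $(X,\tau,\bar\tau)$ for $X\in\mathbb C^2$. It suffices to show that $F$ is continuous and that every $C^2$ function touching it from above has nonnegative Levi form at the point of contact \cite{EGZ}. There are three cases.

(i) \emph{Interior points.} Let $\omega(P)=\re P\wedge\im P$ for $P\in\mathbb C^2$. With $\zeta=P_1\tau+P_2$ one checks that
\begin{equation}\label{jac}
Q_\tau(\im P)+\omega(P)=\frac{(\im\zeta)^2}{\im\tau}-\im(P_1\zeta),
\end{equation}
which is psh in $(P,\tau)$. Also, with $\mathbf Z=(\ln z,-\ln(1-z))$, the function $D(z)+\frac12\omega(\mathbf Z)$ is harmonic, because $\nabla^2D=-2\im z/|z(1-z)|^2$.

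Let $z_\pm$ be the shapes of the two triangles in \eqref{Xi}, so that $\im\mathbf Z^\pm=(\theta_1^\pm,\theta_2^\pm)$. Define $Y$ and $P$ by
\[
Y=(\mathbf Z^++\mathbf Z^-)/\pi,\qquad P\wedge\bn_i=(Z_i^+-Z_i^-)/\pi\quad(i=1,2).
\]
Then $\im Y=(1-t_1,1-t_2)$ and $\im P=\bn$. By the parallelogram law, the volume term of $\Xi$ equals $\omega(P)-\omega(Y)$ up to a pluriharmonic function. So $\Xi+\omega(Y)$ is psh in $(z_+,z_-,\tau)$. It is symmetric in $z_\pm$. Since $Y$ determines $z_+z_-$ and $(1-z_+)(1-z_-)$, it is a local coordinate on unordered pairs, and $\Xi+\omega(Y)$ is psh in $(Y,\tau)$.

Starting from the two maximizers in \eqref{Xi}, shift $Y$ by $X'$ in the first term and by $-X'^*$ in the second. Both shifts produce the same change in $t$. The quadratic parts of the two $\omega$ terms cancel, because $\omega(-X'^*)=-\omega(X')$. We obtain a local psh function touching $F$ from below, which suffices.

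(ii) \emph{Edges.} Let the edge have vertices $V_1,V_2$ in the half-plane, with opposite vertices $V_3,V_3'$. In our layout $V_3+V_3'=\lambda_1V_1+\lambda_2V_2$, where $(\lambda_1,\lambda_2)$ is $(2,0)$, $(1,1)$ or $(0,2)$. Hold $\bn$ at a maximizer, and put $S_i=\sin\theta_i^+\sin\theta_i^-$ and $\psi_i=\frac\pi2\bn\wedge\bn_i$. Then $\partial\Xi/\partial t_i=\frac2\pi\ln4S_i$. On the edge,
\[
S_1+S_2=\cos(\psi_1+\psi_2)\cos(\psi_1-\psi_2)=\sqrt{S_3S_3'} .
\]
The derivatives of $\Xi$ in the two opposite directions $\pm(V_3-V_3')/2$ therefore sum to
\[
\frac2\pi\ln\frac{(S_1+S_2)^2}{S_1^{\lambda_1}S_2^{\lambda_2}}>0 .
\]
So $F$ has a strict convex kink, and no $C^2$ function touches it from above.

(iii) \emph{Vertices and rays.} The polygon contains the point $t$ of the half-plane, so $F\ge Q(t)$ everywhere. Equality holds at the vertices with $s\ge1$ and on the rays. The function $Q(\im X)$ is psh, by \eqref{jac} applied to $X$ and $-X^*$, so it is the required minorant. Triangles accumulate at $\lambda\bn$ only in the fans $(\bn,\bn'+k\bn,\bn'+(k+1)\bn)$, $k\to\infty$. There the far vertices have weights $O(1/k)$, the polygon tends to $[-\lambda\bn,\lambda\bn]$, and the volumes tend to zero. Hence $F$ is continuous.

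This proves the claim. By Kiselman's minimum principle \cite{Kis}, the infimum over $\im X$ of a psh function independent of $\re X$ is psh. Thus $\Phi=\inf_tF$ is psh. It is also the infimum over all Farey triangles, so it is modular invariant and $\Phi\le Q_0$.

It remains to prove equality under \eqref{contact}. The function $F$ is convex in $t$ and tends to $Q_0$ along each ray from the origin. So it is enough to show that its initial slope along each such ray is nonnegative. Take $\bn_1=(0,1)$, $\bn_2=(1,l)$ and $\bn_3=-(1,l+1)$, and consider one $\tau_\alpha$. Using the bilinear form of $Q_{\tau_\alpha}$, put $q_i=\frac\pi2Q_{\tau_\alpha}(\bn_1,\bn_i)$, so that $\sum q_i=0$. Define
\[
\lambda_+=\frac{e^{q_2}\sinh q_1}{\cosh q_3},\qquad
\lambda_-=\frac{e^{q_3}\sinh q_1}{\cosh q_2},\qquad
1-\lambda_\pm=e^{-q_1}\Big(\frac{\cosh q_2}{\cosh q_3}\Big)^{\pm1},\qquad k_\pm=\frac{1-\lambda_\pm}{\lambda_\pm}.
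\]
Fix $\bn$ by the linear conditions $\theta_2^+=k_+\theta_1^+$ and $\theta_3^-=k_-\theta_1^-$. With $T=t_2+t_3$, they give
\[
\theta_1^+=\pi\,\frac{t_3+k_-T}{1+k_++k_-},\qquad \theta_1^-=\pi\,\frac{t_2+k_+T}{1+k_++k_-},
\]
so $\bn$ is admissible for small $T$. A triangle with small angles $\theta,\theta'$ in the ratio $\lambda:(1-\lambda)$ has volume $-\theta\ln\lambda-\theta'\ln(1-\lambda)$ to first order. Substituting in \eqref{Xi}, the terms linear in $\bn-\bn_1$ cancel, and
\[
\Xi=\frac1{y_\alpha}+\frac4\pi\sum_{i=2,3}t_i\ln\frac{\cosh q_i}{\sinh q_1}+O(T^2).
\]
After summing over $\alpha$, the slope is nonnegative by \eqref{contact}. The lemma is proved.

\medskip\noindent\emph{Approximate invariants.}
Choose $1/2<a_1<a_*$ with $1+a_1^2>\kappa$. For a small $\epsilon>0$ now put
\[
b_0=(1-\epsilon)b,\qquad b_1=(1-2\epsilon)b,\qquad N=\pi b_1^2,\qquad U=2a_1b_1 .
\]
For small $\epsilon$ we have $b^2+U^2/4>\kappa b^2$. It therefore suffices to empty spin $\pm1$ for $u<U$.

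Say that a holomorphic function $\nu$, periodic in $x$, has \emph{size} $A$ if
\begin{equation}\label{size}
|\nu|\le A\,e^{O(b)}\,\Pi\;e^{NQ_0-(y_1+y_2)/100},
\end{equation}
where $\Pi$ is a polynomial in $|y|,1/y_1,1/y_2$ that does not depend on $c$. By Laplace inversion, the spin-$j$ component of $\nu$ is then a distribution supported in $E\ge|j|+1/(100\pi)$. Invert along $y_1=b_1/(p+1)$, $y_2=b_1/(\bar p+1)$. The pairing with a test function on a unit interval of $E$ is then at most
\begin{equation}\label{local}
A\,e^{O(b)}(1+E)^k\,e^{2\pi b_1u}
\end{equation}
times its $C^k$ norm, with $k$ independent of $c$. We also say that a distribution obeying \eqref{local} has size $A$.

Let $f$ be a spin-one distribution of size $A$, supported in $1.6\le u\le U+2$. Split it smoothly as $f_<+f_>$, with supports in $E\le b_1^2/16$ and $E\ge b_1^2/25$. Write $\tilde f(y)=\int e^{-2\pi yE}f$. For a small constant $\vartheta$ and $m=\lfloor\vartheta N\rfloor$, define
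\begin{equation}\label{seed}
K_f=\sqrt y\,\Big[2\cos(2\pi x)\,\tilde f_<(y)-4^m\binom{2m}{m+1}^{-1}\sin^{2m}(\pi x)\,\tilde f_>(y)\Big].
\end{equation}
Its components of spin $\pm1$ both equal $f$. We claim that $K_f$ has size $A$, and that some invariant $\nu_f$ differs from $K_f$ by a function of size $Ae^{-\delta N}$. Here $\delta>0$ is independent of $\epsilon$.

Up to the prefactors in \eqref{size}, an energy $E=a^2b_1^2$ contributes to $\tilde f$ at most
\[
A\exp N\Big[Q_0-\sum_\alpha\frac{(1-ay_\alpha)^2}{y_\alpha}\Big].
\]
On the support of $f$ we have $E>1.03$. Replacing $E$ by $E-1.02$ costs $e^{O(b)}$. It absorbs $|\cos2\pi x|\le e^{\pi(y_1+y_2)}$ and leaves a spare factor $e^{-(y_1+y_2)/50}$.

In the second term of \eqref{seed} we have $a\ge1/5$ and
\[
|\sin\pi x|^2=\cosh^2\frac{\pi(y_1-y_2)}2-\cos^2(\pi\re x).
\]
For small $\vartheta$, the growth of $|\sin\pi x|^{2m}$ with $|y_1-y_2|$ uses at most half of the negative sum in the exponent. When $y_1$ is close to $y_2$, this factor is exponentially small unless $\re x$ is near $\frac12$ modulo 1. Hence $K_f$ has size $A$, and it gains a factor $e^{-\delta N}$ outside any fixed neighbourhood of
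\[
\mathcal C=\{y_1,y_2\ge3\}\cup\{\re x\equiv\tfrac12,\ y_1=y_2\ge1/a_1\}.
\]

Condition \eqref{contact} holds near $\mathcal C$, uniformly in $x_1-x_2$. For $y_1,y_2\ge2$ this follows from $\sinh(\pi/4)<1$. On the second part of $\mathcal C$, log-convexity of $\cosh$ bounds the product in \eqref{contact} below by
\[
\Big[\frac{\cosh(\pi/4y_1)}{\sinh(\pi/2y_1)}\Big]^2=\Big[2\sinh\frac\pi{4y_1}\Big]^{-2},
\]
which exceeds 1 precisely when $1/y_1<a_*$. So the threshold of Theorem 1 reappears.

Choose a smooth cutoff $\chi(\re x,y_1,y_2)$, with bounded derivatives, that equals one near $\mathcal C$ and is supported where $\Phi=Q_0$ and $y_1,y_2>3/2$. On its support $Q(\bn)\ge Q_0+1$ for every primitive $\bn\ne\pm(0,1)$. The modular images of the support are therefore disjoint modulo translations. Their sum $\nu'=\sum_\gamma(\chi K_f)\circ\gamma$ is smooth and modular invariant, and $\nu'-K_f$ obeys \eqref{size} with $Ae^{-\delta N}$ in place of $A$.

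To make $\nu'$ holomorphic, work on the quotient of $H_+\times H_-$ by $\Gamma(3)$. The invariant function $\Psi=\ln(|y|^2/y_1y_2)$ is a potential for the product Poincar\'e metric. Adding $|J(\tau)|^2$, with $J$ the modular $j$-function, gives a strictly psh exhaustion, so the quotient is Stein. Apply H\"ormander's estimate with
\[
W=2N\Phi+k\Psi+\frac6{25\pi}\ln|\Theta|
\]
and a large constant $k$. Since $\Phi=Q_0$ on the support of $\chi$, the norm of $\bar\partial\nu'$ is at most $Ae^{O(b)-\delta N}$. The spare factor above and the term $k\Psi$ make the integral converge.

Subtract the solution from $\nu'$, and average over the finite group $PSL(2,\mathbb Z)/\Gamma(3)$. This gives a holomorphic invariant $\nu_f$. We have $\Phi\le Q_0$ and $|\Theta|\le\Pi\,e^{-\pi(y_1+y_2)/12}$, and a small polydisc covers the quotient only polynomially many times. The mean value inequality therefore shows that $\nu_f-K_f$ has size $Ae^{-\delta N}$, as claimed. For real $f$, we may symmetrize so that all spin components are real and even in $j$.

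\medskip\noindent\emph{Removing spin one.}
Take smooth cutoffs in $u$ with values in $[0,1]$. Let $\chi_0$ equal one on $[1.8,U]$ and be supported in $[1.7,U+1]$. Let $\chi_1$ equal one on $[1.65,U+1.5]$ and be supported in $[1.6,U+2]$.

Start with $f_0=-\chi_0\rho_1$. Its size is $e^{2\pi(b-b_1)U}$, which is at most $e^{\delta N/4}$ for small $\epsilon$. Let $f_{n+1}$ be $-\chi_1$ times the spin-one component of $\nu_{f_n}-K_{f_n}$. Sum a large but fixed number of the $\nu_{f_n}$, and call the result $\nu$. Then $\nu-K_{f_0}$ has size $e^{-\delta N/2}$. Where $\chi_1=1$, its spin-one component telescopes to a distribution of size at most $e^{-2\pi bU-N}$.

We next turn these distributions into functions. Extend each nonzero spin component evenly in $\ln u$ about $u=\sqrt{2|j|}$, and convolve all components in $\ln u$ with one smooth even kernel of compact support and unit mass. This preserves modular invariance. Indeed, for real $x,y$ the function
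\[
\sqrt y\,\exp\Big[2\pi ijx-2\pi y\Big(\frac{e^{s}u^2}4+\frac{e^{-s}j^2}{u^2}\Big)\Big]
\]
solves the invariant wave equation $\partial_s^2=y^2(\partial_x^2+\partial_y^2)+\frac14$. Its even part in $s$ is determined by its value at $s=0$, so invariant initial data stay invariant.

Give the kernel width $e^{-\delta'N}$, with $\delta'$ so small that the derivatives in \eqref{local} cost less than $e^{\min(\delta,1)N/4}$. Give it a fixed number of vanishing moments, large enough that the smooth densities of $K_{f_0}$ change by at most 1. The smoothed invariant then equals $K_{f_0}$ plus an error with densities
\begin{equation}\label{err}
|{\rm err}_j|\le e^{-\delta N/5}e^{2\pi b_0u}+1,\qquad |{\rm err}_{\pm1}|\le2\quad\text{for }1.8\le u\le U+1 .
\end{equation}
The error vanishes for $u<1/10$.

Add this invariant to the base, and consider $|j|\ge2$. At even spins $K_{f_0}$ is nonnegative. At odd spins it acts only for $|j|\le m$ and $E\ge b_1^2/25$. Per unit of $E$, it removes at most
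\[
\binom{2m}{m+j}\Big/\binom{2m}{m+1}\le e^{-(j^2-1)/2m}
\]
times the spin-one density of the base. In this range, each of the two terms of $\mathcal R_0/p\bar p$ has the form $g(E+j)g(E-j)$ with $(\ln g)''=O(1/N)$. So the ratio of the base densities at spins $j$ and $1$ is at least $e^{-C(j^2-1)/N}$, up to an exponentially small relative error. For small $\vartheta$, at least a fraction $1/(2m)$ of $\rho_j$ survives. By \eqref{base} and \eqref{err}, the total density is at least $e^{2\pi b_0u}/(10m)$. The same lower bound holds for scalars with $u\ge2$.

Finally, let $\beta$ equal the total spin-one density on $[\sqrt2,1.8]$, equal ${\rm err}_1$ on $[1.8,U+1]$, and vanish elsewhere. Subtract $\cB[\beta]$. By \eqref{boson}, the densities at spin $\pm1$ become zero for $u\le U$, equal $(1-\chi_0)\rho_1\ge0$ on $[U,U+1]$, and remain positive beyond.

Since $|\beta|\le e^{3.6\pi b+O(\ln b)}$ and $\epsilon<1/10$, this subtraction is negligible in all other spins for $u\ge2$. The only other states with $u<2$ are scalars. Their density and their atom at $E=0$ become positive after adding $e^{Cb}(1+\cB[1_{[U,2U]}])$ with a large constant $C$.

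The result is a spectrum with the required gap. Its only primary below the twist threshold is the scalar at $ib_0$, and its densities are at most $e^{O(b)}e^{2\pi bu}$. Hence $\ln\cN=O(b)$, and Theorem 3 is proved.

\section{Discussion and Outlook}

A BTZ black hole of horizon radius $a$, in units of the $AdS$ radius, has $E\simeq a^2b^2$. Theorem 1 says that a theory with few light primaries must contain black hole states of every fixed spin by the time the radius reaches $a_*\simeq0.613$. This is well below the Hawking--Page radius $a=1$. The theorem applies in particular to the large-gap spectra of \cite{CLM}, which have $\cN=1$.

The line $\re\tau=\frac12$ through the elliptic point does control the answer, in line with the emphasis of \cite{Gli,Qua}. It gives the most demanding case $\theta=\frac12$ of the sum rule \eqref{sumrule}, and the correction \eqref{seed} is concentrated on it. The scale that emerges, however, is $\kappa_*\Delta_{\rm BTZ}$. Theorem 3 shows that modular invariance and positivity cannot lower it for spin one, and Theorem 2 shows that some assumption on the light states is unavoidable.

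Two questions remain open. First, our examples have continuous densities. The discretization method of \cite{CLM} may turn them into spectra with integer multiplicities, but we have not proved this. Second, Theorem 3 removes only spin $\pm1$. The bound \eqref{main} holds for the lightest odd-spin primary, but we have not shown that all odd spins can be pushed up to it simultaneously.

\end{document}
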